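\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newlist{conditions}{enumerate}{1}
\newlist{nconditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\setlist[nconditions]{label=\normalfont(\arabic*)}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\LC}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Maps that preserve pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

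\begin{abstract}
Let $X$ and $Y$ be complex manifolds of the same dimension $n\ge2$. We prove that an injective map $X\to Y$ which sends Stein open sets to Stein open sets is holomorphic or antiholomorphic. No regularity is assumed; the statement was known for diffeomorphisms of class $C^2$. The same conclusion holds for homeomorphisms that preserve pluripolar sets and for homeomorphisms of $\CB^n$ that preserve polynomial convexity. All three results follow from a local criterion that involves only $n+2$ pencils of parallel hyperplanes, and this number is optimal. We also show that if the leaves of a topological foliation of real codimension two are pluripolar, then they are complex hypersurfaces.
\end{abstract}

\section{Introduction}\label{sec-1}

Complex manifolds are assumed to be connected and second countable, but their open subsets may be disconnected. A complex hypersurface is a closed analytic subset of pure codimension one. We write $\Delta_r=\{t\in\CB:|t|<r\}$ and $\Delta=\Delta_1$, and we abbreviate plurisubharmonic to psh. A set is pluripolar if it is locally contained in $\{\varphi=-\infty\}$ for some psh function $\varphi\not\equiv-\infty$. The polynomial hull of a compact set $K\subset\CB^n$ is denoted by $\widehat K$.

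Pseudoconvexity and pluripolarity are defined by means of the complex structure. Our problem is whether, conversely, either of them determines the complex structure. The following classical notion is the link between the two.

\begin{definition}\label{def-concave}
A closed subset $S$ of a complex manifold is \emph{pseudoconcave} if each of its points has a coordinate ball $W$ around it such that $W\setminus S$ is pseudoconvex.
\end{definition}

If the manifold is a pseudoconvex domain $\Omega\subset\CB^n$, this means that $\Omega\setminus S$ is pseudoconvex. Complex hypersurfaces are both pseudoconcave and pluripolar. Conversely, the graph of a continuous complex-valued function is a complex hypersurface if it is pseudoconcave, by Hartogs \cite{Ha}, or pluripolar, by Shcherbina \cite{Sh}. General pseudoconcave sets need not contain any analytic disc \cite{We}; see \cite{PS} for further discussion.

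\begin{example}\label{ex-first}
Every open subset of $\CB$ is Stein, so every homeomorphism of $\CB$ preserves Stein open sets. Every bi-Lipschitz homeomorphism of $\CB$ preserves polar sets.

In $\CB^2$, the map $(z,w)\mapsto(z,\bar w)$ preserves convex sets. However, it sends the line $z=w$ to a totally real plane, which is neither pseudoconcave nor pluripolar.
\end{example}

Ivashkovich \cite{Iv} puts two facts side by side. The first, due to Darboux and Walsh, is that an injective self-map of $\R^3$ which sends convex sets to convex sets is affine. The second is that a $C^2$ diffeomorphism between domains in $\CB^n$, $n\ge2$, which preserves pseudoconvexity is holomorphic or antiholomorphic. The second fact is proved by computing with Levi forms, and this leaves open whether it holds, like the first, without regularity. We know of no earlier result for maps that are not differentiable. Our first theorem gives the answer.

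\begin{theorem}\label{th-stein}
Let $X$ and $Y$ be complex manifolds of the same dimension $n\ge2$. For an injective map $F\colon X\to Y$, the following are equivalent:
\begin{conditions}
\item $F$ is holomorphic or antiholomorphic.
\item $F$ sends every Stein open subset of $X$ onto a Stein open subset of $Y$.
\end{conditions}
\end{theorem}

For pluripolar sets one has to assume continuity, since the transposition of two points preserves them.

\begin{theorem}\label{th-polar}
Let $X$ and $Y$ be complex manifolds of the same dimension $n\ge2$. For a continuous injective map $F\colon X\to Y$, the following are equivalent:
\begin{conditions}
\item $F$ is holomorphic or antiholomorphic.
\item $F$ sends pluripolar sets to pluripolar sets.
\end{conditions}
\end{theorem}

Thus, in dimension at least two, a complex structure on a topological manifold is determined up to conjugation by its Stein open sets, and also by its pluripolar sets. In particular, each of these families determines the smooth structure. This may be compared with the reconstruction of proper normal varieties from their Zariski topology in \cite{KLOS}. There is a similar result for polynomial convexity.

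\begin{theorem}\label{th-hull}
For a homeomorphism $F\colon\CB^n\to\CB^n$, $n\ge2$, the following are equivalent:
\begin{conditions}
\item $F$ is holomorphic or antiholomorphic.
\item $F$ sends polynomially convex compact sets to polynomially convex sets.
\end{conditions}
\end{theorem}

In fact, very few test sets are needed. Consider the $n+2$ linear forms
\begin{equation*}
\Lambda=\{z_1,\ \dots,\ z_n,\ z_1+\dots+z_n,\ z_1+iz_2\}.
\end{equation*}

\begin{theorem}\label{th-pencils}
For a homeomorphism $F\colon\Omega\to\Omega'$ between domains in $\CB^n$, $n\ge2$, the following are equivalent:
\begin{conditions}
\item $F$ is holomorphic or antiholomorphic.
\item $F(\Omega\cap\{\ell=c\})$ is pseudoconcave in $\Omega'$ for all $\ell\in\Lambda$ and $c\in\CB$.
\item $F(\Omega\cap\{\ell=c\})$ is pluripolar for all $\ell\in\Lambda$ and $c\in\CB$.
\end{conditions}
\end{theorem}

No collection of $n+1$ nonzero linear forms can take the place of $\Lambda$.

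\begin{example}\label{ex-sharp}
Set $A(t)=2t+\bar t$. Suppose that $n+1$ given forms span the dual of $\CB^n$. After rescaling them and changing coordinates, we may assume that their coefficients are real. The map $(z_1,\dots,z_n)\mapsto(A(z_1),\dots,A(z_n))$ then sends $\{\ell=c\}$ onto $\{\ell=A(c)\}$ for each of them. If the forms do not span, we may assume that they do not involve $z_n$, and we apply $A$ to $z_n$ only. Neither map is holomorphic or antiholomorphic.
\end{example}

Our last result extends Shcherbina's theorem from graphs to foliations. A continuous function $u\colon X\to\CB$ is called a \emph{topological submersion} if, in suitable topological charts of $X$, it is the projection $\R^{2n-2}\times\CB\to\CB$.

\begin{theorem}\label{th-foliation}
Let $u\colon X\to\CB$ be a topological submersion on a complex manifold of dimension $n\ge2$. If all level sets of $u$ are pluripolar, then they are complex hypersurfaces.
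\end{theorem}

The case of graphs is $u(z,w)=w-f(z)$.

Here is an outline of what follows.

Section~\ref{sec-2} proves the key result, Theorem~\ref{th-key}, which is the implication (b)~$\Rightarrow$~(a) in Theorem~\ref{th-pencils}. We first treat the case where the images of the hyperplanes are complex hypersurfaces. To reduce to this case, we show by plane topology that certain lines are sent to complex curves. These curves then serve as transversals to the images of the hyperplanes.

Theorems~\ref{th-stein} and~\ref{th-hull} are deduced in Section~\ref{sec-3}.

Section~\ref{sec-4} deals with pluripolar sets and completes the proofs of Theorems~\ref{th-polar}, \ref{th-pencils} and~\ref{th-foliation}.

\section{Pencils with pseudoconcave images}\label{sec-2}

\subsection{The local criterion}

Given a homeomorphism $F\colon\Omega\to\Omega'$ between domains in $\CB^n$ and a nonzero linear form $\ell$, we set
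\begin{equation*}
u_\ell=\ell\circ F^{-1}\colon\Omega'\to\CB.
\end{equation*}
This is a topological submersion, and in particular an open map.

\begin{theorem}\label{th-key}
Let $n\ge2$. If the level sets of $u_\ell$ are pseudoconcave for every $\ell\in\Lambda$, then $F$ is holomorphic or antiholomorphic.
\end{theorem}

\subsection{Analytic case}

Homeomorphisms between two smooth or two holomorphic webs are known to be rigid, by work of Dufour and Jean \cite{DJ} and of Nakai \cite{Na}. In our situation, the leaves in $\Omega'$ depend only continuously on their parameters. The next lemma provides all the regularity we need.

\begin{lemma}\label{lem-tangent}
Let $\ell_1,\dots,\ell_n$ be independent linear forms, and assume that the level sets of the functions $u_j=u_{\ell_j}$ are complex hypersurfaces. Fix $y\in\Omega'$.
\begin{nconditions}
\item The $n$ level sets through $y$ are smooth at $y$, and their tangent hyperplanes are the kernels of independent linear forms $\lambda_1,\dots,\lambda_n$.
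\item We have $\lambda_j(a-b)=o(|a-b|)$ as $a,b\to y$ subject to $u_j(a)=u_j(b)$.
\end{nconditions}
\end{lemma}

\begin{proof}
We may assume that all $u_j$ vanish at $y$. Choose a neighborhood $B$ of $y$ which $(u_1,\dots,u_n)$ maps homeomorphically onto a polydisc, so small that $S_j=B\cap\{u_j=0\}$ has a reduced holomorphic equation $w_j$ on $B$. Since $u_j\colon B\setminus S_j\to\CB^*$ is a homotopy equivalence, $w_j$ is homotopic on $B\setminus S_j$ to a power $u_j^{k_j}$. Near a smooth point of $S_j$ there is a loop on which $w_j$ has winding number $1$, so $k_j=\pm1$.

Hence the pullbacks of a generator of $H^2(\CB,\CB^*;\mathbb Z)$ by $u_j$ and by $w_j$ agree up to sign in $H^2(B,B\setminus S_j;\mathbb Z)$. Taking cup products, we see that the local degree of $(w_1,\dots,w_n)$ at $y$ equals that of $(u_1,\dots,u_n)$ up to sign. It is therefore $1$, so $w_1,\dots,w_n$ are holomorphic coordinates at $y$. This proves (1), with $\lambda_j=dw_j(y)$.

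We prove (2) for $j=n$. Let $Q'\times Q_n\Subset B$ be a small polydisc in the coordinates $w=(w',w_n)$, and set $T_c=B\cap\{u_n=c\}$. As $c\to0$, the part of $T_c$ in this polydisc tends to $\{w_n=0\}$. For small $c$, it is thus a finite branched covering of $Q'$, say with $d$ sheets.

By the first part of the proof, $T_c$ is smooth, and $u_n-c$ has winding number $\pm1$ on the boundary of any small complex disc transversal to $T_c$. The sign is locally constant on $T_c$, and $T_c$ is connected. So $u_n-c$ has winding number $\pm d$ on $\{w'\}\times\partial Q_n$. For small $c$, this number is the same as for $c=0$, which gives $d=1$.

Thus $T_c$ is given over $Q'$ by $w_n=h_c(w')$, where the $h_c$ are holomorphic and tend uniformly to $0$. Their derivatives also tend to $0$ near $w'=0$, and (2) follows.
\end{proof}

\begin{proposition}\label{prop-analytic}
Let $n\ge2$. If the level sets of $u_\ell$ are complex hypersurfaces for every $\ell\in\Lambda$, then $F$ is holomorphic or antiholomorphic.
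\end{proposition}

\begin{proof}
Write $\sigma=z_1+\dots+z_n$ and $\tau=z_1+iz_2$. Fix $p\in\Omega$. For $\ell\in\Lambda$, let $\ell'$ be a linear form defining the tangent hyperplane at $F(p)$ to the level set of $u_\ell$. By Lemma~\ref{lem-tangent}, a basis contained in $\Lambda$ gives a basis of forms $\ell'$. Therefore, after rescaling the $\ell'$, there are linear coordinates $w$ in the target with
\begin{equation*}
z_j'=w_j,\qquad \sigma'=w_1+\dots+w_n,\qquad \tau'\equiv w_1+\mu w_2 \pmod{w_3,\dots,w_n},
\end{equation*}
where $\mu\ne0,1$.

Let $e_1,\dots,e_n$ denote the standard basis. For $a\in\CB^*$, set $D_j(x,a)=F(x+ae_j)-F(x)$, and let $\alpha_j(x,a)$ be the $j$th coordinate of this nonzero vector. All asymptotic relations below refer to $(x,a)\to(p,0)$. Lemma~\ref{lem-tangent}(2), applied to the forms $z_k$ with $k\ne j$, gives
\begin{equation*}
D_j(x,a)=\alpha_j(x,a)\,(e_j+o(1)).
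\end{equation*}
The form $\sigma$ has the same value at $x+ae_1$ and $x+ae_j$, so $\alpha_j(x,a)\sim\alpha_1(x,a)$. The form $\tau$ has the same value at $x+iae_1$ and $x+ae_2$, so $\alpha_1(x,ia)\sim\mu\alpha_2(x,a)$. Consequently, for every $j$,
\begin{equation}\label{eq-cr}
D_j(x,ia)-\mu D_j(x,a)=o(|D_j(x,a)|).
\end{equation}

To find $\mu$, consider the square with vertices $x_0=p$ and $x_{k+1}=x_k+i^kae_1$. The numbers $\beta_k=\alpha_1(x_k,i^ka)$ satisfy $\beta_0+\beta_1+\beta_2+\beta_3=0$. Since $x_{k-1}=x_k+i^{k+1}ae_1$, relation \eqref{eq-cr} gives $\beta_{k-1}\sim-\mu\beta_k$. Hence
\begin{equation*}
0=1-\mu+\mu^2-\mu^3=(1-\mu)(1+\mu^2),
\end{equation*}
and $\mu=\pm i$. Relation \eqref{eq-cr} does not depend on the linear coordinates in the target, and it shows that $\mu$ is a locally constant function of $p$. Replacing $F$ with $\overline F$ if necessary, we may assume that $\mu=i$ everywhere.

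We claim that $g(t)=F(x+te_j)$ is holomorphic for all $x$ and $j$. Fix a smooth function $\chi$ with compact support in the domain of $g$, and let $0<\varepsilon\le1/2$. By \eqref{eq-cr} and compactness,
\begin{equation*}
|g(t+ib)-g(t)-i(g(t+b)-g(t))|\le\varepsilon|g(t+b)-g(t)|
\end{equation*}
for all $t$ near the support of $\chi$ and all small $b$. Take a square grid of small mesh $a>0$, and divide it into triangles with vertices $t$, $t+b$, $t+ib$, where $b=\pm a$. The piecewise affine interpolant $g_a$ of $g$ satisfies $|\bar\partial g_a|\le\varepsilon|\partial g_a|$ almost everywhere on the support of $\chi$. The identity $\|\partial(\chi g_a)\|_{L^2}=\|\bar\partial(\chi g_a)\|_{L^2}$ now yields
\begin{equation*}
\|\chi\,\partial g_a\|_{L^2}\le\varepsilon\|\chi\,\partial g_a\|_{L^2}+C,
\end{equation*}
where $C$ depends only on $\chi$ and on a local bound for $g$. So $\|\chi\,\bar\partial g_a\|_{L^2}\le2C\varepsilon$. Since $g_a\to g$ uniformly and $\varepsilon$ is arbitrary, $\bar\partial g=0$ as a distribution. This proves the claim. Being continuous and separately holomorphic, $F$ is holomorphic.
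\end{proof}

\subsection{Discs with the maximum property}

A \emph{continuum} is a nonempty compact connected set. It is \emph{nondegenerate} if it is not a point. We use four classical theorems.
\begin{itemize}
\item \emph{Moore} \cite[Section~25]{Da}. The quotient of an open subset of $\CB$ by an upper semicontinuous decomposition into continua that do not separate $\CB$ is a surface. The quotient map is proper and has degree $\pm1$ on each component.
\item \emph{Sto\"{\i}low} \cite{Wh}. A continuous open map from a surface to $\CB$ with totally disconnected fibers is holomorphic for some complex structure on the surface.
\item \emph{Janiszewski} \cite[\S61]{Ku}. If two plane continua have disconnected intersection, their union separates the plane.
\item \emph{Rudin} \cite{Ru}. If an algebra of continuous functions on $\overline\Delta$ contains the polynomials and each of its elements attains its maximum modulus on $\partial\Delta$, then its elements are holomorphic on $\Delta$.
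\end{itemize}

Call a continuous function $v\colon\Delta\to\CB$ \emph{quasi-open} if, for every open $U\Subset\Delta$, the set $v(U)\setminus v(\partial U)$ lies in the interior of $v(U)$. Then $|v-c|$ attains its maximum over $\overline U$ on $\partial U$ for each $c\in\CB$. In particular, if $v$ is constant on $\partial U$, it is constant on $\overline U$.

\begin{lemma}\label{lem-plane}
Let $v\colon\Delta\to\CB$ be quasi-open, $U\Subset\Delta$ an open set, and $D\subset\CB$ an open disc disjoint from $v(\partial U)$. Set $W=U\cap v^{-1}(D)$.
\begin{nconditions}
\item Each fiber of $v|_W$ has finitely many components. They are continua that do not separate $\CB$.
\item If $V\Subset W$ is a disc and $c\notin v(\partial V)$, the number of components of $V\cap v^{-1}(c)$ is at most the absolute value of the winding number of $v-c$ on $\partial V$.
\item If all the components in {\rm(1)} are points, then $v|_W$ is holomorphic for some complex structure on $W$.
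\end{nconditions}
\end{lemma}

\begin{proof}
The map $v\colon W\to D$ is proper, so the components of its fibers form an upper semicontinuous decomposition of $W$ into continua. Let $K$ be one of them. On a bounded component $O$ of $\CB\setminus K$, the function $v$ would be equal to $v(K)$. The connected set $K\cup O$ would then miss $\partial U$ and lie in a fiber of $v|_W$, which is impossible. So $K$ does not separate $\CB$, and the quotient $W^*$ is a surface.

The induced map $v^*\colon W^*\to D$ is proper and has totally disconnected fibers. Each $K$ has arbitrarily small neighborhoods whose boundaries miss the fiber containing $K$. Since $v$ is quasi-open, it follows that $v^*$ is open. By Sto\"{\i}low's theorem, $v^*$ is a finite holomorphic branched covering. This gives (1) and (3). In (2), each component contributes its multiplicity for $v^*$ to the winding number. The signs are all the same, because $V$ lies in one component of $W$.
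\end{proof}

\begin{definition}\label{def-max}
A continuous injective map $\gamma\colon\Delta\to\CB^n$ has the \emph{maximum property} if $\psi\circ\gamma$ does not have a local maximum at $t$ whenever $t\in\Delta$ and $\psi$ is a strictly psh function of class $C^2$ near $\gamma(t)$.
\end{definition}

We use this property in the following form. Let $U\Subset\Delta$ be open and let $h\colon\overline U\to[-\infty,\infty)$ be upper semicontinuous. Assume that, near each point of $U$ where it is finite, $h$ is the composition of $\gamma$ with a psh function of class $C^2$. Then
\begin{equation}\label{eq-max}
\max_{\overline U}h=\max_{\partial U}h,
\end{equation}
as one sees by adding $\delta|\gamma|^2$ to $h$ and letting $\delta\to0$.

Analytic structure under a maximum principle is a classical theme; see \cite{Ru,Bj}. For smooth generators, a statement of the following kind was proved by Stout \cite{St}. We need it for continuous maps. The proof borrows a device from Glicksberg's treatment of Rad\'o's theorem \cite{Gl}, and a counting argument from Moore's triod theorem \cite{Mo}.

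\begin{proposition}\label{prop-disc}
If $\gamma\colon\Delta\to\CB^n$ has the maximum property, then it is holomorphic for some complex structure on the topological surface $\Delta$.
\end{proposition}

\begin{proof}
First, $v=P\circ\gamma$ is quasi-open for every polynomial $P$. Indeed, suppose that $c\in v(U)\setminus v(\partial U)$ is not an interior point of $v(U)$. Choose $c'\notin v(\overline U)$ closer to $c$ than to $v(\partial U)$. Then $-\log|v-c'|$ violates \eqref{eq-max}.

Call $p\in\Delta$ \emph{good} if, for some linear form $\ell$, the component of $p$ in its fiber of $\ell\circ\gamma$ is compact.

\smallskip
\emph{Step 1. Near a good point $p$, the map $\gamma$ is holomorphic for some complex structure.}

Let $v=\ell\circ\gamma$, with $\ell$ as above. There is an open set $U\Subset\Delta$ containing $p$ with $v(p)\notin v(\partial U)$. Apply Lemma~\ref{lem-plane} to a disc $D$ around $v(p)$ of diameter less than $1$. We claim that every component $K$ of every fiber $W\cap v^{-1}(c)$ is a point.

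Suppose that $K$ is nondegenerate, and let $q\in K$ maximize $|\gamma|$ on $K$. Then $q$ is the only maximum point on $K$ of $\rho=|\gamma+\gamma(q)|^2$. Choose discs $V\Subset V'\Subset W$ centered at $q$ such that $V'$ does not contain $K$ and meets no other component of the fiber. Since $K$ is connected and leaves $V'$, a loop in $V'\setminus K$ has index $0$ about every point outside $V'\setminus K$. It is thus homologous to zero in $V'\setminus K$. Hence $v-c$ has a continuous logarithm $L$ on $V'\setminus K$, and $\re L<0$. The function
\begin{equation*}
\eta=\re(-1/L)\ \text{ on }\overline V\setminus K,\qquad \eta=0\ \text{ on }\overline V\cap K
\end{equation*}
is continuous, and it is positive off $K$. For large $M$, we therefore have $\rho-M\eta<\rho(q)$ on $\partial V$.

By the maximum property, $q$ is not an interior point of $K$. So at some point of $V\setminus K$ near $q$, the function $\rho-M\eta$ exceeds its maximum over $\partial V$. For small $\varepsilon>0$, the function
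\begin{equation*}
h=\rho-M\eta+\varepsilon\log|v-c|
\end{equation*}
then violates \eqref{eq-max}. Note that \eqref{eq-max} applies to $h$: it equals $-\infty$ on $\overline V\cap K$, and elsewhere $L$ is locally a holomorphic function of $\gamma$. This proves the claim.

By Lemma~\ref{lem-plane}(3), $v$ is holomorphic for a complex structure on $W$, and it is a local coordinate outside a discrete set. Rudin's theorem, applied to the polynomials in $\gamma$, shows that $\gamma$ is holomorphic there. By continuity, it is holomorphic on $W$.

\smallskip
\emph{Step 2. Every point is good.}

Let $\LC$ be the set of linear forms $\ell$ such that $\ell\circ\gamma$ is not constant on any nonempty open set. Its complement is a countable union of proper linear subspaces. Fix $\ell_0\in\LC$.

Suppose that some point is not good. Then a fiber of $\ell_0\circ\gamma$ has a noncompact component, and so it contains nondegenerate continua. Among them choose one, $K$, for which the complex affine span $E$ of $\gamma(K)$ has the least dimension. The image of every nondegenerate subcontinuum of $K$ then spans $E$. No point of $K$ is good, since near a good point the fibers of $\ell_0\circ\gamma$ are discrete by Step~1.

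Let $\LC'$ consist of the forms in $\LC$ that are not constant on $E$. Choose a disc $V\Subset\Delta$ containing $K$. For $p\in K$ and $\ell\in\LC'$, let $X_\ell(p)$ be the component of $p$ in
\begin{equation*}
\{t\in\overline V:\ell(\gamma(t))=\ell(\gamma(p))\}.
\end{equation*}
This continuum meets $\partial V$, because $p$ is not good. Choose $\ell_1\in\LC'$ and $q_1\in X_{\ell_1}(p)\cap\partial V$. As $\gamma$ is injective, there is $\ell_2\in\LC'$ with $q_1\notin X_{\ell_2}(p)$. Choose $q_2\in X_{\ell_2}(p)\cap\partial V$, and then $\ell_3\in\LC'$ with $q_1,q_2\notin X_{\ell_3}(p)$. The continuum
\begin{equation*}
Y(p)=X_{\ell_1}(p)\cup X_{\ell_2}(p)\cup X_{\ell_3}(p)
\end{equation*}
contains three distinct points of $\partial V$, which span a triangle $T(p)$.

Disjoint continua in $\overline V$ cannot contain interlacing pairs of points of $\partial V$. So if $Y(p)$ and $Y(p')$ are disjoint, then so are $T(p)$ and $T(p')$. A family of disjoint triangles is countable, whereas $K$ is uncountable. Hence there are $p\ne p'$ in $K$ for which $Y=Y(p)\cup Y(p')$ is a continuum.

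By the choice of $K$ and $\LC'$, the set $K\cap Y$ is a union of six totally disconnected compact sets, so it is totally disconnected. It contains $p$ and $p'$. By Janiszewski's theorem, $\CB\setminus(K\cup Y)$ has a bounded component $O$, and $O\subset V$. A product of seven functions of the form $\ell\circ\gamma-c$, with $\ell\in\LC$, vanishes on $\partial O\subset K\cup Y$. This product is quasi-open, so it vanishes on $O$. But each factor has a nowhere dense zero set, a contradiction.

\smallskip
Finally, the local structures from Step~1 agree on overlaps. Indeed, for each of them some component of $\gamma$ is a local coordinate outside a discrete set, and isolated singularities of continuous maps are removable.
\end{proof}

\subsection{Reduction to the analytic case}

The next lemma is known from the theory of local maximum sets; see \cite{Sl1,PS}. We include a short proof, whose first paragraph follows \cite{PS}.

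\begin{lemma}\label{lem-intersection}
Let $S_1,\dots,S_{n-1}$ be pseudoconcave subsets of a domain in $\CB^n$, $n\ge2$. No strictly psh function of class $C^2$ has a local maximum on $E=S_1\cap\dots\cap S_{n-1}$.
\end{lemma}

\begin{proof}
Suppose that $\psi|_E$ has a local maximum at $0$, with $\psi(0)=0$. Replace $\psi$ with its second-order Taylor polynomial minus a small multiple of $|z|^2$, so that the maximum becomes strict. If $d\psi(0)=0$, then $\psi$ is a real quadratic form, and $0$ is its only critical value. Choose a small vector $a$ with $\psi(a)>0$. Then $\psi(z+a)$ has a positive local maximum on $E$, necessarily at a noncritical point. So we may assume that $d\psi(0)\ne0$.

Take the Levi polynomial of $\psi$ as the coordinate $z_n$. In a small polydisc $W$ around $0$, we then have $\re z_n<0$ on $E\setminus\{0\}$. The set $U=W\setminus E$ is a union of $n-1$ Stein open sets, so $H^{n-1}(U,\OC)=0$. It follows that the restriction
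\begin{equation*}
H^{n-2}(U,\OC)\to H^{n-2}(U\cap\{z_n=0\},\OC)
\end{equation*}
is surjective. Here $U\cap\{z_n=0\}$ is a punctured polydisc in $\CB^{n-1}$. Let $\omega$ be a $\bar\partial$-closed $(0,n-2)$-form on $U$ that restricts to the Bochner--Martinelli class (to $1/z_1$ if $n=2$). For a small sphere $\Sigma\subset\CB^{n-1}$ around $0$, set
\begin{equation*}
I(t)=\int_{\Sigma\times\{t\}}\omega\wedge dz_1\wedge\dots\wedge dz_{n-1}.
\end{equation*}
By Stokes' theorem, $I$ is holomorphic near $0$ and vanishes for $\re t>0$. This contradicts $I(0)\ne0$.
\end{proof}

\begin{lemma}\label{lem-quasi}
Let $u$ be a continuous open map from a pseudoconvex domain $G\subset\CB^N$ to $\CB$, with pseudoconcave level sets. Then $u\circ\varphi$ is quasi-open for every holomorphic map $\varphi\colon\Delta\to G$.
\end{lemma}

\begin{proof}
Let $U\Subset\Delta$ be open, and let $c=u(\varphi(t_0))\notin u(\varphi(\partial U))$ with $t_0\in U$. Choose a small ball $B$ around $0\in\CB^N$ and then a small disc $D$ around $c$, so that
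\begin{equation*}
\varphi(\overline U)+B\subset G,\qquad D\cap u(\varphi(\partial U)+B)=\varnothing,\qquad D\subset u(\varphi(t_0)+B).
\end{equation*}
Fix $c'\in D$, and let $G'$ be the pseudoconvex set $G\setminus u^{-1}(c')$. The set $A=\{a\in B:\varphi(\overline U)+a\subset G'\}$ is open. For $a\in A$, the sets $\varphi(\overline U)+a$ and $\varphi(\partial U)+a$ have the same distance from the complement of $G'$, by pseudoconvexity. So $A$ is also closed in $B$. Since $A\ne B$, it is empty. In particular, $c'\in u(\varphi(U))$.
\end{proof}

We also need the following theorem of S\l odkowski \cite{Sl2}.

\begin{theorem}\label{th-slodkowski}
Let $M\subset\partial\Delta\times\CB$ be a compact set whose fibers over $\partial\Delta$ are continua that do not separate $\CB$. Then $\widehat M\cap(\Delta\times\CB)$ is a union of graphs of holomorphic functions on $\Delta$. \qed
\end{theorem}

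It allows us to prove that a level set is analytic as soon as it has one holomorphic transversal.

\begin{proposition}\label{prop-transversal}
Let $B\subset\CB^n$ be a ball centered at $0$, and let $u\colon B\times\Delta\to\CB$ be a continuous open map with pseudoconcave level sets. Assume that $u(0,\cdot)$ is injective. Then, near the origin, the level set through the origin is the graph $t=g(a)$ of a holomorphic function.
\end{proposition}

\begin{proof}
We may assume that $u(0,0)=0$. Set
\begin{equation*}
K(a,c)=\{t\in\overline\Delta_{1/2}:u(a,t)=c\}.
\end{equation*}
Choose a disc $D$ around $0$ whose closure misses $u(0,\partial\Delta_{1/2})$, and $r<1/2$ with $u(0,\overline\Delta_r)\subset D$. After shrinking $B$, the following hold for all $a\in B$ and all small $c$:
\begin{equation*}
u(a,\partial\Delta_{1/2})\cap D=\varnothing,\qquad u(a,\overline\Delta_r)\subset D,\qquad K(a,c)\subset\Delta_r,
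\end{equation*}
and $u(a,\cdot)-c$ has winding number $\pm1$ on $\partial\Delta_r$. By Lemmas~\ref{lem-quasi} and~\ref{lem-plane}, $K(a,c)$ is a continuum that does not separate $\CB$.

Fix $a\in B$. For small $c$, consider the compact sets
\begin{equation*}
Y_c=\{(s,t):|s|\le1,\ t\in K(sa,c)\},\qquad M_c=Y_c\cap\{|s|=1\}.
\end{equation*}
The set $Y_c\setminus M_c$ is pseudoconcave in $\Delta\times\Delta_{1/2}$, being the preimage of a level set of $u$ under a holomorphic map. Lemma~\ref{lem-intersection}, applied in $\CB^2$ to the functions $|P|^2+\delta(|s|^2+|t|^2)$ with $P$ a polynomial, gives $Y_c\subset\widehat M_c$.

By Theorem~\ref{th-slodkowski}, each point of $Y_c\setminus M_c$ lies on the graph of a holomorphic function $h\colon\Delta\to\overline\Delta_r$ contained in $\widehat M_c$. The fibers of $M_c$ are polynomially convex, so $\widehat M_c\cap\{|s|=1\}=M_c$. Hence $u(sa,h(s))\to c$ as $|s|\to1$. This function of $s$ is quasi-open by Lemma~\ref{lem-quasi}, so it is identically $c$. Thus $Y_c\setminus M_c$ is itself a union of holomorphic graphs over $\Delta$.

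We claim that there is only one such graph for $c=0$. Choose nonzero $t_k\to0$ and set $c_k=u(0,t_k)\ne0$. Let $h_k$ be a holomorphic function with $h_k(0)=t_k$ whose graph lies in $Y_{c_k}$. Passing to a subsequence, we may assume that $h_k\to h_\infty$ locally uniformly. If the graph of $h$ lies in $Y_0$, then $h(0)=0=h_\infty(0)$, while $h_k-h$ has no zeros. By Hurwitz's theorem, $h=h_\infty$, as claimed.

Since $a$ was arbitrary, $K(a,0)$ is a single point $g(a)$ for every $a\in B$. The function $g$ is bounded and has a closed graph, so it is continuous. Its graph is pseudoconcave, so $g$ is holomorphic by Hartogs' theorem \cite{Ha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-key}]
Fix $\ell_1\in\Lambda$ and $p\in\Omega$, and complete $\ell_1$ to a basis $\ell_1,\dots,\ell_n$ contained in $\Lambda$. Let $e\ne0$ be a small vector annihilated by $\ell_2,\dots,\ell_n$. The map $t\mapsto F(p+te)$ is a homeomorphism of $\Delta$ onto an open subset of an intersection of $n-1$ pseudoconcave sets. By Lemma~\ref{lem-intersection}, it has the maximum property. Proposition~\ref{prop-disc} shows that, near $0$, it can be reparametrized as a holomorphic map $\gamma\colon\Delta\to\Omega'$ with $\gamma(0)=F(p)$. The function $u_{\ell_1}\circ\gamma$ is injective.

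After shrinking the disc, choose a ball $B$ around $0\in\CB^n$ such that $\gamma(\Delta)+B\subset\Omega'$. Proposition~\ref{prop-transversal} applies to $u(a,t)=u_{\ell_1}(\gamma(t)+a)$ and gives a holomorphic function $g$. For small $a$, the points $F(p)+a$ and $F(p)$ lie on the same level set of $u_{\ell_1}$ exactly when $g(a)=0$. This level set is nowhere dense, so it is a complex hypersurface near $F(p)$. As $\ell_1$ and $p$ were arbitrary, Proposition~\ref{prop-analytic} completes the proof.
\end{proof}

\section{Consequences of Theorem~\ref{th-key}}\label{sec-3}

In Theorems~\ref{th-stein}--\ref{th-pencils}, condition (a) clearly implies the other conditions, so only the converses are proved below. An injective map cannot be both holomorphic and antiholomorphic on a nonempty open set. By connectedness, it therefore suffices to verify (a) locally.

\subsection{Stein open sets}

\begin{proof}[Proof of Theorem~\ref{th-stein}]
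Assume (b). Stein open sets form a basis of the topology, so $F$ is open. Thus $F^{-1}\colon F(X)\to X$ is a continuous injection between manifolds of the same dimension. By invariance of domain, it is a homeomorphism.

Let $\Omega\subset X$ be a coordinate ball whose image lies in a chart of $Y$. For each complex hyperplane $H$, the set $\Omega\setminus H$ is Stein. Hence so is $F(\Omega)\setminus F(\Omega\cap H)$, which means that $F(\Omega\cap H)$ is pseudoconcave in $F(\Omega)$. Theorem~\ref{th-key} applies to $F|_\Omega$.
\end{proof}

\subsection{Polynomially convex sets}

We recall Hartogs' criterion \cite[Chapter~II]{FG}. For $0<\delta,r<1$, let
\begin{equation*}
H_{\delta,r}=\{(z,w)\in\Delta^{n-1}\times\Delta:\|z\|_\infty<\delta\ \text{ or }\ |w|>r\}.
\end{equation*}
An open set $G\subset\CB^n$ is pseudoconvex if and only if every injective holomorphic map $\Phi\colon\Delta^n\to\CB^n$ which sends some $H_{\delta,r}$ into $G$ sends $\Delta^n$ into $G$.

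\begin{proof}[Proof of Theorem~\ref{th-hull}]
Assume (b). Let $\varphi\colon\Delta\to\CB^n$ be injective and holomorphic, and set $\gamma=F^{-1}\circ\varphi$. For a disc $V\Subset\Delta$, put $K=\gamma(\partial V)$. The polynomially convex set $F(\widehat K)$ contains $\varphi(\partial V)$, hence also $\varphi(V)$. So $\gamma(V)\subset\widehat K$.

It follows that $\re P\circ\gamma$ has no strict local maximum for any polynomial $P$. Taking for $P$ the Levi polynomial of a strictly psh function, we see that $\gamma$ has the maximum property. By Proposition~\ref{prop-disc}, each function $u_\ell\circ\varphi=\ell\circ\gamma$ is holomorphic for some complex structure on $\Delta$.

Now let $\Phi$ be as in Hartogs' criterion, with $\Phi(H_{\delta,r})$ disjoint from $\{u_\ell=c\}$. Fix $r<r_1<1$. The winding number of $u_\ell(\Phi(z,\cdot))-c$ on $\partial\Delta_{r_1}$ is independent of $z$, and it vanishes for $z=0$. By the preceding paragraph and the argument principle, none of these functions has a zero. So the level sets of $u_\ell$ are pseudoconcave, and Theorem~\ref{th-key} applies.
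\end{proof}

\section{Pluripolar sets}\label{sec-4}

\subsection{Pluripolar level sets are pseudoconcave}

We use the following facts.
\begin{itemize}
\item Each pluripolar subset of $\CB^N$ lies in $\{\varphi=-\infty\}$ for some psh function $\varphi\not\equiv-\infty$ on $\CB^N$ (Josefson \cite{Jo}).
\item A pluripolar subset of $\CB^N$ has zero Hausdorff measure of dimension $2N-1$. Hence almost every translate of a polygonal loop avoids it. A compact polar subset of $\CB$ is totally disconnected and has connected complement.
\item A psh function on $\CB^N$ has the same maximum on a compact set and on its polynomial hull.
\item If $K\subset\CB^2$ is compact and polynomially convex, then $\check H^2(K;\CB)=0$ (Browder \cite{Br}). By Alexander duality, $H_1(\CB^2\setminus K;\CB)=0$.
\end{itemize}
The idea of combining pluripolarity with the topology of polynomial hulls is due to Shcherbina \cite{Sh}, who used it for graphs.

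\begin{proposition}\label{prop-polar}
Let $u$ be a topological submersion on a complex manifold of dimension $n\ge2$. If $S=u^{-1}(0)$ is pluripolar, then it is pseudoconcave.
\end{proposition}

\begin{proof}
We work in a coordinate ball and use Hartogs' criterion. Thus we may assume that $u$ is defined on $\Delta^{n-1}\times\Delta$ and that $S\cap H_{\delta,r}=\varnothing$, and we must show that $S$ is empty.

Fix $r<r_1<1$. Since $u(0,\cdot)$ has no zeros, $u$ has a continuous logarithm on $\Delta^{n-1}\times\partial\Delta_{r_1}$. Extend it to a continuous function $\lambda$ on $\Delta^{n-1}\times\overline\Delta_{r_1}$. Set $v=ue^{-\lambda}$ for $|w|\le r_1$, and $v=1$ for $|w|\ge r_1$. Then $v$ is continuous on $\Delta^{n-1}\times\CB$, with zero set $S$. Near any point of $S$ there is a loop on which $v$ has winding number $\pm1$. So it suffices to show that $v$ has winding number $0$ on every loop outside $S$.

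Choose a psh function $\varphi\not\equiv-\infty$ on $\CB^n$ that equals $-\infty$ on $S$. The set
\begin{equation*}
E=\{z\in\Delta^{n-1}:\varphi(z,\cdot)\equiv-\infty\}
\end{equation*}
is pluripolar. For $z\notin E$, the slice $S_z=\{w:(z,w)\in S\}$ is compact and polar. We claim that, for such $z$, the function $v(z,\cdot)$ has winding number $0$ on every loop in $\CB\setminus S_z$.

Choose $\rho$ with $\|z\|_\infty<\rho<1$, and consider the subsets of $\CB^2$
\begin{equation*}
K_0=\{|\zeta|\le\rho,\ |w|\le r_1\},\qquad K_1=\{|\zeta|\ge\rho,\ (z/\zeta,w)\in S\},\qquad K=K_0\cup K_1.
\end{equation*}
They are compact, because $S$ misses $H_{\delta,r}$. Define $\tilde v(\zeta,w)=v(z/\zeta,w)$ for $|\zeta|\ge\rho$, and $\tilde v=1$ for $|w|\ge r_1$. This gives a continuous function without zeros on $\CB^2\setminus K$.

The function $\varphi(z/\zeta,w)$ is not identically $-\infty$, so $K_1$ is pluripolar. Choose a psh function $\psi\not\equiv-\infty$ on $\CB^2$ with $\psi=-\infty$ on $K_1$ and $\psi\le0$ on $K_0$. For every $\varepsilon>0$, the inequality
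\begin{equation*}
\log\max(|\zeta|/\rho,\ |w|/r_1)+\varepsilon\psi\le0
\end{equation*}
holds on $K$, and hence on $\widehat K$. Therefore $\widehat K\subset K_0\cup\{\psi=-\infty\}$. A polygonal loop in $\{1\}\times(\CB\setminus S_z)$ thus has arbitrarily small translates that avoid $\widehat K$. On these, $\tilde v$ has winding number $0$, since $H_1(\CB^2\setminus\widehat K;\CB)=0$. This proves the claim.

For $z\notin E$, the function $v(z,\cdot)$ now has a unique continuous logarithm $L(z,\cdot)$ on $\CB\setminus S_z$ that vanishes for $|w|\ge r_1$. Its value at $w$ is obtained by continuation along a path from $\partial\Delta_{r_1}$ to $w$, and that path also avoids all nearby slices of $S$. So $L$ is jointly continuous on the complement of $S\cup(E\times\CB)$. Every polygonal loop outside $S$ has arbitrarily small translates that avoid $E\times\CB$. Hence $v$ has winding number $0$ on it.
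\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-pencils} and~\ref{th-polar}]
In Theorem~\ref{th-pencils}, (c) implies (b) by Proposition~\ref{prop-polar}, and (b) implies (a) by Theorem~\ref{th-key}. In Theorem~\ref{th-polar}, the map $F$ is a homeomorphism onto an open set, by invariance of domain. Hyperplanes are pluripolar, so Theorem~\ref{th-pencils} applies in local coordinates.
\end{proof}

\subsection{Foliations with pluripolar leaves}

We need the following case of a theorem of Oka and Nishino; see \cite[Chapter~4]{Ni}.

\begin{theorem}\label{th-oka}
Let $B\subset\CB^{n-1}$ be a ball and let $S$ be a bounded pseudoconcave subset of $B\times\CB$. If the slice $S_z$ is finite for almost every $z\in B$, then $S$ is a complex hypersurface. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th-foliation}]
By Proposition~\ref{prop-polar}, all level sets of $u$ are pseudoconcave. Let $S$ be one of them, and work in a coordinate ball centered at a point of $S$. Choose a psh function $\varphi\not\equiv-\infty$ that equals $-\infty$ on $S$. After a linear change of coordinates, $\varphi(0,\cdot)\not\equiv-\infty$. Then $S_0$ is polar, so it misses some small circle $\partial\Delta_r$. Hence $S$ misses $B\times\partial\Delta_r$ for a small ball $B$, and $S\cap(B\times\Delta_r)$ is pseudoconcave in $B\times\CB$.

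By Lemmas~\ref{lem-quasi} and~\ref{lem-plane}, the set $S_z\cap\Delta_r$ has finitely many components for every $z\in B$. For almost every $z$, it is also polar, and therefore finite. Theorem~\ref{th-oka} completes the proof.
\end{proof}

\begin{remark}
Our arguments for the analyticity of a level set use the neighboring level sets. We do not know whether, for $n\ge3$, a single pseudoconcave topological submanifold of real codimension two must be a complex hypersurface.
\end{remark}

\end{document}
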